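\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\g{{\mathfrak g}}
\def\CC{{\mathcal C}}
\def\BB{{\mathcal B}}
\def\AAA{{\mathcal A}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}

\title{On the finiteness of quantum representations\\ of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every simple Lie algebra, every level and every genus $g\ge 2$, we decide whether the
Witten--Reshetikhin--Turaev representation of the mapping class group has finite image.
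The image is finite exactly when the squares of all quantum dimensions are integers, and we
list the cases where this happens. In particular, the answer does not depend on $g$.
\end{abstract}

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g$, with mapping class group $\Mod_g$.
A complex simple Lie algebra $\g$ and a level $k\ge 1$ determine a modular category
$\CC(\g,k)$, and hence a finite-dimensional projective representation
\[
\rho_g : \Mod_g \longrightarrow PGL(V_g).
\]
These \emph{quantum representations} are the topological form of the monodromy of the
Wess--Zumino--Witten and Hitchin connections (see \cite{BK,L}, and \cite{AU} for
$\mathfrak{sl}_N$). We consider the following problem: for which $\g$, $k$ and $g$ is the
image of $\rho_g$ finite?

In genus one it is always finite \cite{NS}. Let $g\ge 2$. For $\mathfrak{sl}_2$, the work of
Funar \cite{F} and Masbaum \cite{Ma} shows that the image is infinite if $k\neq 1,2,4,8$.
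Laszlo, Pauly and Sorger \cite{LPS} obtained this for the Hitchin connection, and Wright
\cite{Wr} proved finiteness for $k=2$. For other Lie algebras, most of what is known concerns
braid groups. The results of \cite{FLW,LRW,RT} give infinite braid group images for most pairs
$(\g,k)$, and therefore an infinite image for $\rho_g$ once the genus is large enough. In the
opposite direction, Rowell and Wenzl \cite{RW} proved finiteness for the spinor braid
representations of $\mathfrak{so}_N$ at level~2. Green and Nikshych \cite{GN} extended this to
the braid representations of all weakly group-theoretical categories. In higher genus,
Gustafson \cite{G} proved finiteness for twisted doubles of finite groups. For braid groups,
Naidu and Rowell \cite{NR} conjectured that finiteness is governed by the integrality of the
squares of the dimensions.

To our knowledge, the problem for closed surfaces has not been solved for all Lie algebras.
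We solve it in Theorem~\ref{main}, which shows that the same integrality condition decides the
question in each single genus $g\ge2$. The proof has three parts:
(i) a bound for the Galois conjugates of one matrix coefficient, which is a normalized entry
of the $S$-matrix;
(ii) an estimate for quantum dimensions, written as products of sines;
(iii) for finiteness, an algebra of curve operators on which $\Mod_g$ acts through a finite group.
Detecting infinite monodromy by Galois conjugation is a classical idea, used in this setting
in \cite{Ma}. Passing to the centralizer of a Tannakian subcategory, as we do in (iii), is
familiar from the study of weakly group-theoretical categories \cite{GN}.

The difficulty in a fixed genus is that $\rho_g$ may be reducible, so an indefinite invariant
Hermitian form does not force an infinite image. We use a spectral projector of rank one
instead. Apart from the finite cases, this leaves four pairs $(\g,k)$, which we treat separately.

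\section{Statement of the main results}

\subsection{Modular categories}\label{modular}

We refer to \cite{BK,EGNO} for the following facts. Let $\CC$ be a unitary modular category,
with unit $\one$ and braiding $c$. A simple object $X$ has a dimension $d_X\ge1$ and a twist
$\theta_X$. The twist is a root of unity. The dimension is a totally real algebraic integer,
and it is the Frobenius--Perron eigenvalue of an integer matrix, so that
\begin{equation}\label{PF}
|\sigma(d_X)|\le d_X,\qquad (\sigma\in\Aut\C).
\end{equation}
On a simple summand $Z$ of $X\otimes Y$, the double braiding $c_{Y,X}c_{X,Y}$ acts by
$\theta_Z/\theta_X\theta_Y$. Let $S_{XY}$ be its categorical trace. The ring homomorphisms from
the Grothendieck ring of $\CC$ to $\C$ are exactly the maps
\begin{equation}\label{chars}
X\longmapsto S_{XY}/d_Y,\qquad (Y\ \text{simple}).
\end{equation}
The \emph{centralizer} of a set of objects is the fusion subcategory of all objects which have
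trivial double braiding with them. A fusion category is \emph{pointed} if its simple objects are
invertible, and \emph{group-theoretical} if it is Morita equivalent to a pointed category.

\subsection{Quantum representations}\label{tqft}

The category $\CC$ defines nonzero Hilbert spaces $V_g$ and projective representations
$\rho_g$. We shall use three standard properties \cite{T,BK}.

\begin{itemize}
\item[(a)] Cut $\Sigma_g$ along disjoint simple closed curves. Then $V_g$ is the direct sum,
over all labellings of the curves by simple objects, of the tensor products of the spaces of the
pieces. A mapping class supported in one piece acts on the corresponding factor. A hole
labelled $\one$ can be filled in. The space of a sphere with holes labelled $X_1,\dots,X_n$ is
$\Hom(\one,X_1\otimes\cdots\otimes X_n)$, and Dehn twists act on it by the twist of $\CC$.

\item[(b)] A coloured ribbon graph $\Gamma$ in $\Sigma_g\times[0,1]$ defines an operator
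$[\Gamma]$ on $V_g$. This assignment respects the local relations of $\CC$. It sends stacking to
composition and reflection to the adjoint, and
$\rho_g(f)[\Gamma]\rho_g(f)^{-1}=[f(\Gamma)]$ for $f\in\Mod_g$.

\item[(c)] If $\Sigma_g$ bounds a handlebody with meridians $m_1,\dots,m_g$, then
\begin{equation}\label{handle}
V_g=\bigoplus_{X_1,\dots,X_g}\Hom(\one,X_1\otimes X_1^*\otimes\cdots\otimes X_g\otimes X_g^*).
\end{equation}
A vector in one of the summands is a graph in the handlebody, with one coupon and $g$ loops
coloured $X_1,\dots,X_g$. The operators $[\Gamma]$ act by adding a collar. In particular, $m_i$
coloured by $Y$ acts on this summand by $S_{YX_i}/d_{X_i}$, for a suitable orientation.
\end{itemize}

\subsection{The categories $\CC(\g,k)$}

Normalize the invariant form so that long roots have square length 2. Let $\rho$ be the Weyl
vector, $\vartheta$ the highest root, and $h^\vee$ the dual Coxeter number. Put
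$\ell=k+h^\vee$. The modular category $\CC(\g,k)$ is obtained from the quantum group of $\g$ at
a root of unity \cite[\S3.3]{BK}, and it is unitary \cite{We}. Its simple objects are indexed by
the dominant weights $\lambda$ with $(\lambda\mid\vartheta)\le k$, and
\begin{equation}\label{weyl}
d_\lambda=\prod_{\alpha>0}\frac{\sin\frac{\pi}{\ell}(\lambda+\rho\mid\alpha)}
{\sin\frac{\pi}{\ell}(\rho\mid\alpha)},\qquad
\theta_\lambda=e^{2\pi i h_\lambda},\qquad
h_\lambda=\frac{(\lambda\mid\lambda+2\rho)}{2\ell}.
\end{equation}
Tensor product multiplicities are at most the classical ones. They are equal to them for the
product of $\lambda$ and $\mu$ when $(\lambda+\mu\mid\vartheta)\le k$. If the classical square
$X\otimes X$ is multiplicity free, then $c_{X,X}$ acts on a summand $Z$ by
\begin{equation}\label{eigen}
\pm\, e^{\pi i(h_Z-2h_X)},
\end{equation}
with sign $+$ if $Z$ lies in $S^2X$ and sign $-$ if it lies in $\Lambda^2X$ \cite{LR}.
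We write $\varpi_i$ for the fundamental weights. In exceptional types we name simple objects
by their classical dimensions.

\subsection{Main results}

\begin{theorem}\label{main}
Let $\g$ be a simple Lie algebra and $k\ge1$. The following are equivalent for $\CC(\g,k)$:
\begin{itemize}
\item[(i)] $\rho_g$ has finite image for some $g\ge2$;
\item[(ii)] $\rho_g$ has finite image for every $g$;
\item[(iii)] $d_X^2\in\Z$ for every simple object $X$;
\item[(iv)] the pair $(\g,k)$ occurs in Table~\ref{list}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{|c|l|}
\hline
k&\text{type of }\g\\ \hline
1& A_r\ (r\ge1),\quad B_r\ (r\ge2),\quad C_4,\quad D_r\ (r\ge4),\quad E_6,\ E_7,\ E_8\\
2& A_1,\quad A_3,\quad B_r\ (r\ge2),\quad D_r\ (r\ge4),\quad E_8\\
3& A_2\\
4& A_1\\ \hline
\end{array}
\]
\caption{The pairs $(\g,k)$ with finite image (recall that $C_2=B_2$)}\label{list}
\end{table}

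The proof rests on two results which hold for any unitary modular category~$\CC$.

\begin{theorem}\label{criterion}
Let $X$ be a simple object satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $\one$ is the only simple summand of $X^*\otimes X$ with twist $1$;
\item[(b)] $X\cong X^*$, and the eigenvalue of $c_{X,X}$ on the summand $\one$ occurs on no
other summand of $X\otimes X$.
\end{itemize}
If $d_X^2\notin\Z$, then $\rho_g$ has infinite image for every $g\ge2$.
\end{theorem}

\begin{theorem}\label{finite}
Suppose that $\CC$ has an invertible object $z$ with $\theta_z=1$ whose centralizer is
group-theoretical. Then $\rho_g$ has finite image for every $g$.
\end{theorem}

Theorem~\ref{criterion} is proved in \S\ref{s-crit} and Theorem~\ref{finite} in \S\ref{s-fin}.
In Theorem~\ref{main}, the implication (ii)$\Rightarrow$(i) is trivial. We prove
(iii)$\Rightarrow$(iv) in \S\ref{s-dim}, and (i)$\Rightarrow$(iv) in \S\ref{s-gen} and
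\S\ref{s-four}. In \S\ref{s-list} we show that (iv) implies (ii) and (iii).

\begin{remark}
The pairs satisfying (iii) were studied in \cite{NR,GS}, and we claim no novelty for the
equivalence of (iii) and (iv). We include a proof because we need a statement about one
particular object. We leave open whether conditions (a) and (b) can be dropped from
Theorem~\ref{criterion}.
\end{remark}

\section{Proofs}

\subsection{Finite linear groups}

Let $G\subset GL(W)$ be a finite group. By a \emph{spectral projector} of $G$ we mean the
projector onto an eigenspace of an element of $G$, along its other eigenspaces.

\begin{lemma}\label{galois}
Let $e,f$ be spectral projectors of $G$, let $\gamma\in G$, and let $\sigma\in\Aut\C$.
\begin{itemize}
\item[(i)] If $e$ has rank one, then $|\sigma(\tr(e\gamma))|\le1$.
\item[(ii)] The number $\sigma(\tr(ef))$ is real and nonnegative.
\end{itemize}
\end{lemma}

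\begin{proof}
Choose a basis and apply $\sigma$ to all matrix entries. This gives another finite group, with
spectral projectors $\sigma(e)$ and $\sigma(f)$. So we may assume that $\sigma$ is the identity.
For a $G$-invariant inner product, $\gamma$ is unitary and $e,f$ are orthogonal projectors.
Both statements follow.
\end{proof}

The next lemma is contained in the work of Tuba and Wenzl \cite{TW}. We denote by
$\mathrm{Br}_3$ the braid group on three strands.

\begin{lemma}\label{simple}
Let $s_1,s_2$ be the images of the standard generators in an irreducible representation of
$\mathrm{Br}_3$ of dimension $m\le5$. If $s_1$ is diagonalizable, its eigenvalues are distinct.
\end{lemma}

\begin{proof}
Scott's inequality \cite{S} says that if three matrices with product $1$ generate an irreducible
subgroup of $GL_m(\C)$, then the dimensions of their centralizers add up to at most $m^2+2$.
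Apply it to $s_1s_2$, $s_1$ and $(s_1s_2s_1)^{-1}$. The matrix
$(s_1s_2)^3=(s_1s_2s_1)^2$ is scalar. Hence, for $m=2,3,4,5$, the centralizer of $s_1s_2$ has
dimension at least $2,3,6,9$, and that of $s_1s_2s_1$ has dimension at least $2,5,8,13$.
In each case the centralizer of $s_1$ has dimension at most $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{criterion}}\label{s-crit}

For simple objects $X$ and $Y$, put
\[
W(X,Y)=\Hom(Y,\,X^*\otimes X\otimes Y).
\]
The pure braid group on three strands acts on this space. Let $A_{12},A_{13},A_{23}$ be the
images of its standard generators. They are conjugates of double braidings, so they have finite
order. The full twist $A_{12}A_{13}A_{23}$ is the scalar $\theta_X^{-2}$.

\begin{lemma}\label{cut}
Suppose that $\rho_g$ has finite image for some $g\ge2$. Then:
\begin{itemize}
\item[(i)] $\rho_{g-1}$ has finite image;
\item[(ii)] the $A_{ij}$ generate a finite subgroup of $GL(W(X,Y))$, for all simple $X,Y$.
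\end{itemize}
\end{lemma}

\begin{proof}
We use \S\ref{tqft}(a). For (i), cut off one handle along a separating curve labelled $\one$.
The mapping classes supported in the other piece act on the summand $V_{g-1}\otimes V_1$ through
$\rho_{g-1}$, and they surject onto $\Mod_{g-1}$.

For (ii), cut off $g-2$ handles in the same way. Cut the two remaining handles along
nonseparating curves labelled $X$ and $Y$. We obtain a summand $W(X,Y)\otimes V_{g-2}$ of $V_g$.
The Dehn twists about curves enclosing two of the first three holes act on it as the $A_{ij}$,
up to scalars. So the group generated by the $A_{ij}$ is finite modulo scalars. Its determinants
form a finite group, because the generators have finite order. Hence it contains only finitely
many scalars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Suppose that $\rho_g$ has finite image for some $g\ge2$, and let $Y$ be simple. The projection
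of $X^*\otimes X$ onto its summand $\one$ induces a projector $e$ on $W(X,Y)$. Its image is
$\Hom(Y,\one\otimes Y)$, so it has rank one. The partial trace over $X$ of the double braiding
of $X$ and $Y$ is the scalar $S_{XY}/d_Y$. Therefore
\begin{equation}\label{coef}
\tr(eA_{23})=\frac{S_{XY}}{d_Xd_Y}.
\end{equation}

In case (a), $e$ projects onto an eigenspace of $A_{12}$. In case (b), it projects onto an
eigenspace of $c_{X,X}\otimes\mathrm{id}$. In that case the braids fixing the third endpoint act
on $W(X,Y)$, and they contain the pure braids with index 2. In both cases, Lemma~\ref{cut} shows
that $e$ is a spectral projector of a finite group containing $A_{23}$. By Lemma~\ref{galois}(i),
\begin{equation}\label{bound}
|\sigma(S_{XY}/d_Y)|\le|\sigma(d_X)|,\qquad (\sigma\in\Aut\C,\ Y\ \text{simple}).
\end{equation}

Now fix $\sigma$. The map $Z\mapsto\sigma^{-1}(d_Z)$ is a homomorphism of the Grothendieck ring,
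so it has the form (\ref{chars}) for some $Y$. For this $Y$, (\ref{bound}) reads
$d_X\le|\sigma(d_X)|$. By (\ref{PF}) equality holds, and $\sigma(d_X)$ is real, so
$\sigma(d_X^2)=d_X^2$. Thus the algebraic integer $d_X^2$ is rational, and it lies in $\Z$.
\end{proof}

\subsection{Quantum dimensions with integral square}\label{s-dim}

From here to the end of \S\ref{s-four}, the pair $(\g,k)$ does not occur in Table~\ref{list}.
We list the classical algebras as $\mathfrak{sl}_N$ $(N\ge2)$, $\mathfrak{sp}_{2n}$ $(n\ge2)$
and $\mathfrak{so}_N$ $(N\ge7)$, and take for $X$ the vector representation. In types
$G_2,F_4,E_6,E_7,E_8$ we take $X=7,26,27,56,248$, respectively. In each case $X$ is an object
of $\CC(\g,k)$.

\begin{proposition}\label{nonint}
We have $d_X^2\notin\Z$.
\end{proposition}

\begin{proof}
After cancellation, (\ref{weyl}) becomes
\begin{equation}\label{short}
d_X=\prod_{j=1}^s\frac{\sin(\pi a_j/L)}{\sin(\pi b_j/L)},
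\end{equation}
where the integers $L$ and $0<a_j,b_j<L$ are given in Appendix~A. We have
$2\sin(\pi a/L)=|1-\xi|$, where $\xi$ is a root of unity of order $m=L/\gcd(a,L)$. The geometric
mean of the absolute values of the conjugates of $1-\xi$ is
\[
\nu(m)=\begin{cases}p^{1/\varphi(m)}&\text{if $m$ is a power of a prime $p$,}\\
1&\text{otherwise.}\end{cases}
\]
Thus $\nu(2)=2$, $\nu(3)=\sqrt3$, and $1\le\nu(m)<3/2$ for $m\ge4$.

Suppose that $d_X^2\in\Z$. Then all conjugates of $d_X$ have absolute value $d_X$, so $d_X$ is
at most the product of the numbers $\nu(L/\gcd(a_j,L))$. The $a_j$ are distinct, so at most one
equals $L/2$. When $s\ge3$, none of them is twice another, so at most one lies in
$\{L/3,2L/3\}$. Hence
\begin{equation}\label{norm}
d_X\le 2,\quad 2\sqrt3,\quad 5.2,\quad 7.8\qquad\text{for } s=1,2,3,4,\text{ respectively.}
\end{equation}
Note that $2\sqrt3<3.47$.

\medskip
\textbf{(a) $\mathfrak{sl}_N$.} Here $\ell=N+k$ and $d_X=\sin(m\pi/\ell)/\sin(\pi/\ell)$, with
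$m=\min(N,k)\ge2$. If $m=2$, then $d_X^2=2+2\cos(2\pi/\ell)$, which forces $\ell=4$ or $6$.
If $m\ge3$, then $d_X\ge1+2\cos(2\pi/\ell)$, and (\ref{norm}) forces $\ell=6$. So $(N,k)$ is
$(2,2)$, $(2,4)$, $(4,2)$ or $(3,3)$. All these pairs are in Table~\ref{list}.

\medskip
\textbf{(b) $\mathfrak{so}_N$.} Here $k\ge3$, $\ell=N+k-2$, and
$d_X=1+\sin(m\pi/\ell)/\sin(\pi/\ell)$ with $m=\min(N,k)-1$. If $k=3$, then $\ell\ge8$ and
$d_X=1+2\cos(\pi/\ell)$, so $8<d_X^2<9$. If $k\ge4$, then $\ell\ge9$ and
$d_X\ge2+2\cos(2\pi/9)>3.5$, which contradicts (\ref{norm}).

\medskip
\textbf{(c) $\mathfrak{sp}_{2n}$.} Here $\ell=n+k+1$ and $d_X=\sum_{j=1}^m2\cos(j\pi/\ell)$,
with $m=\min(n,k)$. All the terms are positive. If $m=1$, then $\ell=4$ or $6$, which gives
$C_2$ or $C_4$ at level 1. If $m=2$ and $\ell=5$, we get $C_2$ at level 2. These three pairs are
in Table~\ref{list}. If $m=2$ and $\ell=6,7,8,9$, then $d_X^2$ is $7.46$, $9.30$, $10.64$,
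$11.64$ to two decimals. If $m=2$ and $\ell\ge10$, or if $m\ge3$, then $d_X>3.49$, which
contradicts (\ref{norm}).

\medskip
\textbf{(d) Exceptional types.} The function $x\cot x$ decreases on $(0,\pi)$, so each factor of
$d_X$ in (\ref{weyl}) is a nondecreasing function of $\ell$. It is therefore enough to evaluate
(\ref{short}) until it exceeds the bound (\ref{norm}). To two decimals, we get:
\[
\begin{array}{|c|l|l|l|}
\hline
&k&d_X^2&\text{next level}\\ \hline
G_2&1,2,3,4,5&2.62,\ 8.29,\ 14.37,\ 19.80,\ 24.33&d_X=5.29\\
F_4&1,2,3,4&2.62,\ 12.34,\ 29.70,\ 53.32&d_X=9.01\\
E_6&2&5.05&d_X=3.62\\
E_7&2,3&5.24,\ 14.37&d_X=5.44\\
E_8&3&10.42&d_X=5.42\\ \hline
\end{array}
\]
No value of $d_X^2$ is an integer, and each entry of the last column exceeds (\ref{norm}).
\end{proof}

This proves that (iii) implies (iv) in Theorem~\ref{main}.

\subsection{Infinite image: the general case}\label{s-gen}

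The nontrivial summands $Z$ of $X^*\otimes X$ and the numbers $\ell h_Z$ are listed in
Appendix~B. In the classical types and in type $G_2$, we have $0<h_Z<1$ for all of them (for
$\mathfrak{so}_N$, recall that $k\ge3$). In the other types we have $0<h_Z<2$, and $h_Z=1$
happens only in the following cases:
\[
\begin{array}{|c|cc|c|cc|ccc|}
\hline
\g&F_4&F_4&E_6&E_7&E_7&E_8&E_8&E_8\\ \hline
k&3&4&6&10&12&18&30&32\\ \hline
Z&273&324&650&1539&1463&3875&30380&27000\\ \hline
\end{array}
\]
Outside these eight cases, $X$ satisfies condition (a) of Theorem~\ref{criterion}.

For $(F_4,4)$, $(E_7,10)$, $(E_8,18)$ and $(E_8,32)$, the summands $Z$ and $\one$ lie both in
$S^2X$ or both in $\Lambda^2X$. By (\ref{eigen}), the eigenvalues of $c_{X,X}$ on them are
opposite. The other summands have nontrivial twist, so $X$ satisfies condition~(b).

By Proposition~\ref{nonint} and Theorem~\ref{criterion}, the image of $\rho_g$ is infinite for
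all $g\ge2$, except possibly for $(E_6,6)$, $(E_7,12)$, $(E_8,30)$ and $(F_4,3)$.

\subsection{Infinite image: the four remaining pairs}\label{s-four}

For these pairs, $X\otimes X$ and $X^*\otimes X$ have their classical decompositions, which are
multiplicity free. So $W=W(X,X)$ is a sum of lines indexed by the summands of $X^*\otimes X$, and
also a sum of lines indexed by the summands of $X\otimes X$. We assume that $\rho_g$ has finite
image for some $g\ge2$ and derive a contradiction. By Lemma~\ref{cut}, the pure braid group has
finite image on~$W$. Recall that a finite subgroup of $PGL_2(\C)$ containing an element of order
greater than 5 is cyclic or dihedral.

\subsubsection{Type $E_6$, level $6$}

Here $\ell=18$ and $\dim W=3$. The operators $\theta_X^2A_{12}$ and $\theta_X^2A_{13}$ have
eigenvalues $1,1,e^{4\pi i/3}$. Their fixed planes contain a common line $D$, so the pure braid
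group acts on the plane $W/D$.

The three summands of $27\otimes27$ have $\ell h=26/3,\ 50/3,\ 56/3$. So the ratio of any two
eigenvalues of $A_{23}$ has order 9. Since $A_{12}A_{13}A_{23}$ is scalar, we obtain two elements
of $PGL(W/D)$, of order dividing 3, whose product has order 9. This is impossible in a cyclic or
dihedral group.

\subsubsection{A determinant condition}

In the three other cases $X$ is self-dual. So $\mathrm{Br}_3$ acts on $W$, again with finite
image, and $\dim W\le5$. Let $s_1,s_2$ be the images of its generators, divided by the eigenvalue
of $c_{X,X}$ on $\one$. They generate a finite group. By (\ref{eigen}), their eigenvalues are
$\mu_Z=\pm e^{\pi ih_Z}$, and $(s_1s_2)^3=\theta_X^6\theta_X^{-2}=\theta_X^4$.

Take determinants on a subrepresentation $U$. If the eigenvalues of $s_1$ on $U$ are the $\mu_Z$
with $Z\in I$, we get
\begin{equation}\label{det}
\sum_{Z\in I}\delta_Z\in\Z,\qquad\text{where }\ \delta_Z=3h_Z-4h_X.
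\end{equation}
In each case $1$ is a double eigenvalue on $W$, and the other eigenvalues are simple. By
Lemma~\ref{simple}, the eigenvalue $1$ occurs at most once in each irreducible summand of $W$.

\subsubsection{Type $E_7$, level $12$}

Here $\ell=30$ and $h_X=19/40$. Modulo $\Z$ we have
\[
\delta_\one\equiv\delta_{1463}\equiv\tfrac1{10},\qquad
\delta_{133}\equiv\delta_{1539}\equiv-\tfrac1{10}.
\]
Let $U$ be the irreducible summand in which $\mu_{1539}=e^{14\pi i/15}$ occurs. By (\ref{det}),
$U$ is a plane, and the second eigenvalue is $1$. So $s_1$ and $s_2$ have order 15 in $PGL(U)$.
In a cyclic or dihedral group, two such elements generate a cyclic subgroup. This contradicts the
irreducibility of $U$.

\subsubsection{Type $E_8$, level $30$, and type $F_4$, level $3$}

In both cases $h_X=1/2$, and $\delta_Z\in\Z$ for the two summands with $\mu_Z=1$. For the three
other summands we have, modulo $\Z$,
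\[
(\delta_{248},\delta_{3875},\delta_{27000})\equiv(\tfrac12,\tfrac25,\tfrac1{10}),\qquad
(\delta_{26},\delta_{52},\delta_{324})\equiv(\tfrac12,\tfrac14,\tfrac14).
\]
By (\ref{det}), the three corresponding eigenvalues occur in the same irreducible summand $U$.
Let $\pi_U$ be an equivariant projector onto $U$.

Let $Z$ be one of these three summands, and let $f_Z$ be the spectral projector of $s_2$ for
$\mu_Z$. Then $f_Z=\pi_Uf_Z\pi_U$. Let $e$ be the rank one projector of \S\ref{s-crit}. The
partial trace of the projection of $X\otimes X$ onto $Z$ is $d_Z/d_X$, so
$\tr(ef_Z)=d_Z/d_X^2$.

Let $E$ be the spectral projector of $s_1$ for the eigenvalue $1$. We have $e=EeE$, and $\pi_UE$
has rank at most one. Hence $\pi_Ue\pi_U=\kappa\,\pi_UE$ for a scalar $\kappa$, and
\[
d_Z/d_X^2=\kappa\,\tr(Ef_Z).
\]
The scalar $\kappa$ does not depend on $Z$. By Lemma~\ref{galois}(ii), the ratio of the dimensions
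of any two of our three summands is therefore totally positive.

Write $[a]=\sin(\pi a/L)$. In type $E_8$, with $L=60$, formula (\ref{weyl}) gives
\[
\frac{d_{27000}}{d_{248}}=\frac{[21][25][30][33]}{[2][7][11][31]}.
\]
The automorphism $e^{\pi i/60}\mapsto e^{13\pi i/60}$ sends this number to
\[
\frac{[33][85][30][69]}{[26][91][23][43]},
\]
which has exactly three negative factors. In type $F_4$, with $L=24$, we get
\[
\frac{d_{52}}{d_{26}}=\frac{[1][4][9][12][20]}{[2][3][5][8][18]}.
\]
The automorphism $e^{\pi i/24}\mapsto e^{7\pi i/24}$ sends this number to
\[
\frac{[7][28][15][36][44]}{[14][21][35][8][30]},
\]
which has exactly five negative factors. In both cases we have a contradiction.

This proves that (i) implies (iv) in Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{finite}}\label{s-fin}

By Lemma~\ref{cut}(i), we may assume that $g\ge3$. Let $n$ be the order of $z$ and let $\BB$ be
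its centralizer. Since $d_z=\theta_z=1$, the subcategory $\langle z\rangle$ is
$\mathrm{Rep}(\Z/n)$ with its usual braiding and trivial twist. In particular $z\in\BB$. Let
$\AAA\subset\End(V_g)$ be the span of the operators $[\Gamma]$ with $\Gamma$ coloured by $\BB$.
It is a subalgebra, stable under adjoints and under conjugation by $\Mod_g$.

The operator of a link coloured by $z$ depends only on its class in $H=H_1(\Sigma_g;\Z/n)$. It
commutes with $\AAA$, because $z$ has trivial double braiding with $\BB$. So $H$ acts on $V_g$,
and
\[
V_g=\bigoplus_{x}V^x,\qquad x\in\Hom(H,\C^*).
\]
The projectors $p_x$ onto the $V^x$ are central elements of $\AAA$.

\begin{lemma}\label{irred}
Each nonzero $V^x$ is a simple $\AAA$-module.
\end{lemma}

\begin{proof}
The character $x$ is a power of the reduction of a primitive class of $H^1(\Sigma_g;\Z)$, and
such a class is dual to a nonseparating curve. So we can choose a handlebody whose meridians
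satisfy $x(m_i)=1$ for all $i$. Let $v_0$ be the vector of the empty graph in this handlebody.

The curve $m_i$ coloured by $z$ acts trivially on a summand of (\ref{handle}) if and only if
$X_i\in\BB$. So $V^x$ is contained in the sum of the summands with all $X_i\in\BB$. The graphs in
these summands can be pushed into the collar, so they belong to $\AAA v_0$. Hence
$V^x=\AAA\,p_xv_0$.

By M\"uger's results \cite{Mu}, the centralizer of $\BB$ is $\langle z\rangle$, and for every
simple object $X$ of $\CC$,
\[
\frac1{\dim\BB}\sum_{Y\in\BB\ \mathrm{simple}}d_Y\frac{S_{YX}}{d_X}
=\begin{cases}1&\text{if }X\in\langle z\rangle,\\0&\text{otherwise.}\end{cases}
\]
Colour each meridian by this combination of objects. We obtain the projector $Q\in\AAA$ onto the
sum of the summands of (\ref{handle}) with all $X_i\in\langle z\rangle$. That sum is spanned by
the $H$-orbit of $v_0$. So $Q$ acts on $V^x$ with rank one, and its image is spanned by $p_xv_0$.

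Let $U\subset V^x$ be a submodule. Its orthogonal complement in $V^x$ is also a submodule, and
$Q$ is nonzero on one of the two. That one contains $p_xv_0$, so it is equal to $V^x$.
\end{proof}

\begin{lemma}\label{action}
The group $\Mod_g$ acts on $\AAA$ through a finite quotient.
\end{lemma}

\begin{proof}
Let $\mathrm{Sk}$ be the string-net space of $\BB$. It is spanned by the $\BB$-coloured graphs
drawn on $\Sigma_g$, modulo the relations which hold in discs. A ribbon graph in
$\Sigma_g\times[0,1]$ can be projected to $\Sigma_g$, its crossings and twists becoming coupons.
So $\AAA$ is a $\Mod_g$-equivariant quotient of $\mathrm{Sk}$.

We now quote three results. The space $\mathrm{Sk}$ is canonically isomorphic to the
Turaev--Viro space of $\Sigma_g$ for $\BB$ \cite{K}. The Turaev--Viro theory of a spherical
fusion category is isomorphic to the Reshetikhin--Turaev theory of its Drinfeld centre \cite{TV}.
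The mapping class group representations of the Turaev--Viro theory of a pointed category
$\mathrm{Vec}_G^\omega$ have finite image \cite{G}.

Since $\BB$ is group-theoretical, its centre is braided equivalent to the centre of some
$\mathrm{Vec}_G^\omega$. This equivalence preserves twists, because a spherical structure with
positive dimensions is unique \cite[Prop.~9.5.1]{EGNO}. So $\Mod_g$ acts on $\mathrm{Sk}$ through
a finite quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $M\subset\Mod_g$ be the subgroup acting trivially on $H$. It has finite index and contains
the Torelli group. By a theorem of Hain \cite{H}, every such subgroup has finite abelianization
when $g\ge3$.

The group $M$ preserves each $V^x$. Let $V^x$ and $V^y$ be nonzero, of dimensions $n_x$ and
$n_y$. The number
\[
\chi_{xy}(f)=\det(\rho_g(f)|_{V^x})^{n_y}\,\det(\rho_g(f)|_{V^y})^{-n_x},\qquad (f\in M),
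\]
does not depend on the choice of a linear lift of $\rho_g(f)$. So $\chi_{xy}$ is a character of
$M$, and it takes finitely many values.

Let $K\subset M$ be the subgroup acting trivially on $\AAA$. It has finite index in $\Mod_g$ by
Lemma~\ref{action}. By Lemma~\ref{irred}, a lift of $\rho_g(f)$ with $f\in K$ acts on each $V^x$
by a scalar $t_x$. Since $(t_x/t_y)^{n_xn_y}=\chi_{xy}(f)$, the ratios $t_x/t_y$ take finitely
many values. Hence $\rho_g(K)$ is finite, and so is $\rho_g(\Mod_g)$.
\end{proof}

\subsection{The pairs of Table~\ref{list}}\label{s-list}

\begin{lemma}\label{gt}
Let $z$ be invertible of order $p\in\{2,3\}$, with $\theta_z=1$ and centralizer~$\BB$. Suppose
that each noninvertible simple object $Y$ of $\BB$ satisfies $d_Y=p$ and $z\otimes Y\cong Y$.
Then $\BB$ is group-theoretical.
\end{lemma}

\begin{proof}
Let $R=\bigoplus_{j=0}^{p-1}z^{\otimes j}$ be the regular algebra of
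$\langle z\rangle=\mathrm{Rep}(\Z/p)$. Then $\BB$ is a $\Z/p$-equivariantization of the fusion
category $\BB_R$ of $R$-modules in $\BB$ \cite[\S8.23]{EGNO}. For $Y$ as in the statement, the
free module $R\otimes Y$ has dimension $p$ in $\BB_R$. Its endomorphism algebra is semisimple of
dimension $p\le3$, hence commutative. So $R\otimes Y$ is a sum of $p$ invertible objects.

Every simple module is a summand of a free one, so $\BB_R$ is pointed. Finally, the
equivariantization $\BB$ is Morita equivalent to the crossed product $\BB_R\rtimes\Z/p$
\cite{N}, which is pointed as well.
\end{proof}

We now go through Table~\ref{list}. The dimensions and twists below follow from (\ref{weyl}).
The fusion rules at level 2 in types $B$ and $D$ can be found in \cite{NR}.

\medskip
\textbf{(a) Types $A$, $D$, $E$ at level 1.} The category is pointed, and Theorem~\ref{finite}
applies with $z=\one$.

\medskip
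\textbf{(b) $(A_1,2)$, $(B_r,1)$, $(E_8,2)$.} There are three simple objects $\one,\psi,\tau$,
of dimensions $1,1,\sqrt2$, and $\theta_\psi=-1$. In $\CC\boxtimes\CC$, take
$z=\psi\boxtimes\psi$. The only noninvertible simple object in its centralizer is
$\tau\boxtimes\tau$, of dimension 2. By Lemma~\ref{gt} and Theorem~\ref{finite},
$\rho_g\otimes\rho_g$ has finite image. Hence so has $\rho_g$.

\medskip
\textbf{(c) $\mathfrak{so}_N$ at level 2, $N\ge5$.} This includes $(A_3,2)$. In the usual
coordinates, take for $z$ the weight $2\varepsilon_1$. It is invertible of order 2, and $h_z=1$.
The simple objects of its centralizer are the weights with integer coordinates. The noninvertible
ones are $\varepsilon_1+\cdots+\varepsilon_j$ with $1\le j<N/2$. They have dimension 2 and are
fixed by~$z$.

\medskip
\textbf{(d) $(A_1,4)$, $(C_4,1)$, $(A_2,3)$.} Take $z=4\varpi_1,\ \varpi_4,\ 3\varpi_1$,
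respectively. Then $h_z=1$, and $z$ is invertible of order $2,2,3$. Its centralizer has a single
noninvertible simple object, namely $2\varpi_1,\ \varpi_2,\ \varpi_1+\varpi_2$, of dimension
$2,2,3$. Being unique, this object is fixed by $z$.

\medskip
In cases (c) and (d), Lemma~\ref{gt} and Theorem~\ref{finite} show that $\rho_g$ has finite
image. So (iv) implies (ii).

Property (iii) is clear in cases (a) and (b). In cases (c) and (d), let $X$ be simple. Then
$X^*\otimes X$ lies in the centralizer of $z$, where all dimensions are integers, so
$d_X^2\in\Z$. Thus (iv) implies (iii), and Theorem~\ref{main} is proved.

\appendix
\section*{Appendix A: The dimension of $X$}

The table gives the data of formula (\ref{short}). Recall that $\ell=k+h^\vee$.
\[
\begin{array}{|c|c|c|l|l|}
\hline
\g&h^\vee&L&a_j&b_j\\ \hline
\mathfrak{sl}_N&N&\ell&N&1\\
\mathfrak{so}_N&N-2&2\ell&N,\ 2N-4&2,\ N-2\\
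\mathfrak{sp}_{2n}&n+1&2\ell&n,\ 2n+2&1,\ n+1\\
G_2&4&3\ell&2,7,12&1,4,6\\
F_4&9&2\ell&3,8,13,18&1,4,6,9\\
E_6&12&\ell&9,12&1,4\\
E_7&18&\ell&10,14,18&1,5,9\\
E_8&30&\ell&20,24,31&1,6,10\\ \hline
\end{array}
\]

\section*{Appendix B: The summands of $X^*\otimes X$}

Each nontrivial summand $Z$ is followed by $\ell h_Z$ in parentheses. For $\mathfrak{sl}_N$, the
only nontrivial summand is the adjoint representation $(N)$. For $E_6$, they are $78\ (12)$ and
$650\ (18)$. In the other types $X$ is self-dual, and the summands are as follows.
\[
\begin{array}{|c|l|l|}
\hline
\g&S^2X&\Lambda^2X\\ \hline
\mathfrak{so}_N&\one,\ 2\varpi_1\ (N)&\varpi_2\ (N-2)\\
\mathfrak{sp}_{2n}&2\varpi_1\ (n+1)&\one,\ \varpi_2\ (n)\\
G_2&\one,\ 27\ (14/3)&7\ (2),\ 14\ (4)\\
F_4&\one,\ 26\ (6),\ 324\ (13)&52\ (9),\ 273\ (12)\\
E_7&133\ (18),\ 1463\ (30)&\one,\ 1539\ (28)\\
E_8&\one,\ 3875\ (48),\ 27000\ (62)&248\ (30),\ 30380\ (60)\\ \hline
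\end{array}
\]

\end{document}
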